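\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{proposition}[Theorem]{Proposition}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fX}{\mathfrak X}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Lag}{Lag}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\pdeg}{pdeg}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inv}{inv}

\begin{document}
\title[Cores and nilpotent cones in arbitrary rank]{Cores of hyperpolygon spaces and nilpotent cones of parabolic Higgs bundles in arbitrary rank}
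\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe how the core of a quiver variety and the nilpotent cone of a moduli space of parabolic Higgs bundles depend on the stability parameter, for every quiver and for every rank, genus and flag type. Each passage through a wall, or through an intersection of walls, induces a canonical bijection between the irreducible Lagrangian subvarieties on the two sides. These bijections extend projective duality and satisfy cactus relations. They preserve the intersection numbers of tautological classes up to a sign and to terms of lower order. For hyperpolygon spaces of arbitrary rank we classify the core components and compute the bijections. We also give a closed formula for all the intersection numbers of each component, in terms of volumes of flow polytopes and Kazhdan--Lusztig polynomials.
\end{abstract}
\maketitle

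\section{Introduction}

This paper is concerned with the Lagrangian subvarieties of two kinds of holomorphic symplectic manifolds, quiver varieties and moduli spaces of parabolic Higgs bundles. Both depend on a stability parameter, and both retract onto a compact subvariety, called the core in the first case and the nilpotent cone in the second. We show that each Lagrangian component of this subvariety has a well defined successor whenever the parameter crosses a wall, and we compare their intersection numbers. For hyperpolygon spaces we then make everything explicit. We first recall what is known.

The hyperpolygon space $X(\alpha)$ of Konno \cite{Ko} is the quiver variety of the star-shaped quiver with dimension vector $(2,1,\ldots,1)$. Its core was described by Harada and Proudfoot \cite{HP}. It consists of the polygon space $M(\alpha)$ and of one smooth variety $U_S$ for each short set $S$ with at least two elements. Godinho and Mandini \cite{GM} proved that crossing a wall is a Mukai flop which trades $U_S$ for $U_{S^c}$. They followed the other components through the flop, and they computed the intersection numbers of all the $U_S$. Hyperpolygon spaces of rank $r$, with dimension vector $(r,1,\ldots,1)$, were introduced by Fisher and Rayan \cite{FR}, who computed their Betti numbers. The fixed loci of the circle action on star-shaped quiver varieties are studied in \cite{NR}.

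Parabolic Higgs bundles (PHBs) enter because, for small weights, hyperpolygons are PHBs on the trivial bundle over $\C\P^1$ \cite{GM,FR,FY,Yae}. Thaddeus \cite{T} showed that for full flags the crossing of a single wall is a Mukai flop. If the flags are partial, or if several walls are crossed together, the fibers of the two contractions are no longer projective spaces. They are cores of other quiver varieties, and are in general reducible and singular. A deformation argument still shows that the number of components of the core does not change (see \cite{CBV}), but it does not match the components with each other.

Our first result provides this matching. Let $X^+$ and $X^-$ be the moduli spaces of two chambers which are opposite along a common face, and let $\pi^\pm$ be their maps to the singular moduli space of that face. We construct a canonical bijection $L\mapsto L^\vee$ from the irreducible Lagrangian subvarieties of $X^+$ to those of $X^-$, with $\pi^-(L^\vee)=\pi^+(L)$ (Theorem~\ref{thm:dual}). It restricts to cores, to nilpotent cones and to every fiber of the Hitchin map. The bijections of nested faces satisfy cactus relations (Theorem~\ref{thm:cactus}). If $L$ is compact and $c=\dim L-\dim\pi^+(L)$, then
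$$
\int_L a=(-1)^c\int_{L^\vee}a+\sum_{\pi^-(L')\subsetneq\pi^+(L)}n_{L'}\int_{L'}a
$$
for all tautological classes $a$, with integers $n_{L'}$ independent of $a$ (Theorem~\ref{thm:triang}). The idea of the proof is that the two fibers over a point are exchanged by transposing matrices in a local chart. This operation depends on the chart, but Kirwan surjectivity \cite{MN} shows that its effect on top-dimensional components does not.

Several special cases and analogues are known. For a Mukai flop one recovers projective duality, in the form studied by Leung \cite{Le}. Transposition realizes Kashiwara's involution on the components of Lusztig's nilpotent variety \cite{KSa}. Cactus groups act on crystals \cite{HK,HKRW} and, through perverse equivalences, on sets of simple modules \cite{Lo,HLLY}. The triangular form of the identity above is modelled on these last two papers. We have not found in the literature a construction for Lagrangian subvarieties that covers arbitrary walls, including those which do not come from a Weyl group.

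We then turn to hyperpolygon spaces of rank $r$. We show that the core components are reductions of conormal varieties of Schubert varieties in a Grassmannian (Theorem~\ref{thm:core}). The role of the short sets is played by the decorated ordered set partitions of Ocneanu and Early (see \cite{E,Kim}), and wall crossing cuts such a partition into pieces and reverses their order (Theorem~\ref{thm:rule}). Our last result is a closed formula for all the intersection numbers of every component (Theorem~\ref{thm:int}). It combines the irreducibility theorem of Bressler, Finkelberg and Lunts \cite{BFL} with a localization argument in the manner of \cite{GLS,PW}. For $r=2$ it computes the numbers of \cite{GM}. In higher rank it has new coefficients, the values at $1$ of Kazhdan--Lusztig polynomials.

Two limits should be stated. We do not compute the integers $n_{L'}$ in general. Also, the closed formula is proved only for hyperpolygon spaces, in the range of weights where the polygon space is nonempty.

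The paper is arranged as follows. Section~\ref{sec:prel} recalls the two families of spaces and their local structure. Section~\ref{sec:wall} constructs the duality and proves its properties. Section~\ref{sec:hyper} describes the cores of hyperpolygon spaces and their wall crossing. Section~\ref{sec:int} computes the intersection numbers and gives examples, and Section~\ref{sec:phb} transfers the formula to PHBs.

\section{Preliminaries}\label{sec:prel}

\subsection{Quiver varieties}
Let $\mathcal Q$ be a finite quiver, possibly with loops, and let $v$ be a dimension vector. The group $G=\big(\prod_i GL(v_i)\big)/\C^*$ acts on the representations $x=(x_a,x_{a^*})$ of the doubled quiver, with moment map $\mu(x)=\sum_a[x_a,x_{a^*}]$. Let $\theta$ be a real vector with $\theta\cdot v=0$. A point of $\mu^{-1}(0)$ is \emph{semistable} if $\theta\cdot v'\le0$ for the dimension vector $v'$ of each proper nonzero subrepresentation, and \emph{stable} if these inequalities are strict. The quiver variety $X(\theta)$ is the GIT quotient of the semistable locus \cite{N}. It is projective over $X(0)$, and its \emph{core} $\fL_\theta$ is the fiber over the zero representation.

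We call $\theta$ \emph{generic} if $\theta\cdot v'\neq0$ for all $0\le v'\le v$ other than $0$ and $v$. In that case $X(\theta)$ is a symplectic manifold which retracts onto its core. The core is Lagrangian if $\mathcal Q$ has no loops. The classes coming from $H^*(BG,\Q)$ are called \emph{tautological}.

\begin{proposition}\label{prop:kirwan}
For generic $\theta$ the map $H^*(BG,\Q)\to H^*(\fL_\theta,\Q)$ is surjective.
\end{proposition}
\begin{proof}
McGerty and Nevins \cite{MN} prove this for framed quiver varieties, that is, when some $v_i$ equals $1$. To deduce the general case, choose a vertex $i$ with $e=v_i>0$. Attach to it a new vertex $\infty$ of dimension one, with maps $\mathsf a:\C\to\C^e$ and $\mathsf b:\C^e\to\C$. Take a generic parameter near $(\theta,0)$ which is positive at $\infty$, and let $\widehat X$ be the resulting quiver variety.

A point with $\mathsf b=0$ is stable exactly when $x$ is $\theta$-stable and $\mathsf a\neq0$. These points form a submanifold $\iota:P\hookrightarrow\widehat X$ of codimension $e-1$, which is a $\P^{e-1}$-bundle $\rho:P\to X(\theta)$. The symplectic form restricts on $P$ to the pullback of that of $X(\theta)$, so the normal bundle of $P$ is the relative cotangent bundle of $\rho$. Hence
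$$
\rho_*\iota^*\iota_*\rho^*u=(-1)^{e-1}e\,u\qquad\text{for all }u\in H^*(X(\theta),\Q).
$$
The class $\iota_*\rho^*u$ is tautological by \cite{MN}, so its restriction to $P$ comes from $[\P^{e-1}/G]$. Since $\rho$ is a base change of $[\P^{e-1}/G]\to BG$, the left hand side comes from $BG$.
\end{proof}

We will use the \emph{transposition}
\begin{equation}\label{eq:tau}
\tau(x_a,x_{a^*})=(x_{a^*}^t,x_a^t).
\end{equation}
It satisfies $\mu(\tau x)=\mu(x)^t$ and turns subrepresentations into quotients. It therefore gives isomorphisms $X(\theta)\cong X(-\theta)$ and $\fL_\theta\cong\fL_{-\theta}$ for all $\theta$. It is equivariant for the automorphism $g\mapsto(g^t)^{-1}$ of $G$, which acts on $H^{2c}(BG,\Q)$ by $(-1)^c$.

\subsection{Moduli spaces of parabolic Higgs bundles}
Let $\Sigma$ be a compact Riemann surface and $D=x_1+\cdots+x_n$ a reduced divisor. A PHB is a vector bundle $E$ with a flag in each fiber $E_{x_i}$, together with a map $\Phi:E\to E\otimes K_\Sigma(D)$ whose residues send each step of the flags into the next smaller one. We fix the rank, the degree and the dimensions $m_{ij}$ of the graded pieces of the flags. Weights $\beta_{i1}<\beta_{i2}<\cdots<\beta_{i1}+1$ define the parabolic degree $\pdeg E=\deg E+\sum\beta_{ij}m_{ij}$, and with it the usual slope stability.

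The moduli space of semistable PHBs is a GIT quotient with a proper Hitchin map \cite{Y}, whose fiber over zero is the \emph{nilpotent cone}. We call the weights \emph{generic} if no numerically possible proper subbundle has the slope of $E$. The moduli space is then a symplectic manifold and the nilpotent cone is Lagrangian. Here the \emph{tautological} classes are the rational classes pulled back from the stack of bundles with flags. In all stacks we divide the automorphism groups by the scalars.

\subsection{Walls}
From now on we treat the two families together. An \emph{object} is a point of $\mu^{-1}(0)$ or a PHB, and a \emph{parameter} is $\theta$ or $\beta$. We assume that generic parameters exist. The remaining parameters lie on finitely many rational hyperplanes, the \emph{walls}. These cut the parameter space into relatively open convex \emph{faces}, and the open faces are the \emph{chambers}. Semistability depends only on the face $F$. We write $\fX_F$ for the stack of semistable objects and $X_F$ for its moduli space. The dimension of $X_\Delta$, for a chamber $\Delta$, is denoted by $2N$.

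Write $F\le F'$ if $F$ lies in the closure of $F'$. Then $\fX_{F'}$ is open in $\fX_F$ and there is a proper map $X_{F'}\to X_F$. A line segment that arrives from $F'$ at a point of $F$ continues into a face $(F')^F$, which we call \emph{opposite} to $F'$ along $F$. If $F$ has codimension one, $\Delta$ and $\Delta^F$ are the two chambers separated by $F$.

A point $y\in X_F$ is a direct sum $E=\bigoplus_jE_j^{\oplus v_j}$ of pairwise nonisomorphic stable objects. Fixing the $v_j$ and the numerical types of the $E_j$ defines a finite stratification of $X_F$. Each stratum $Y$ is smooth and has the symplectic form $\omega_Y=\sum_jv_j\omega_j$, where $\omega_j$ is the trace pairing on $\Ext^1(E_j,E_j)$.

\begin{lemma}\label{lem:form}
Let $F\le\Delta$ and $\pi:X_\Delta\to X_F$. On any smooth locally closed subvariety of $\pi^{-1}(Y)$, the symplectic form of $X_\Delta$ equals $\pi^*\omega_Y$.
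\end{lemma}
\begin{proof}
It is enough to check this on an \'etale cover of a dense open set, over which the objects have a Jordan--H\"older filtration in family. Tangent vectors are then represented by cocycles which preserve the filtration. The trace pairing of two such cocycles is the sum of the pairings on the graded pieces.
\end{proof}

\subsection{Local models}
For $y$ as above, $R=\Ext^1(E,E)$ is the space of representations, of dimension vector $(v_j)$, of a doubled quiver with one vertex for each $E_j$. Its group is $H=\big(\prod GL(v_j)\big)/\C^*$. Write $R=R^H\oplus W$, let $\mu_W$ be the moment map of $W$, and let $M_y(\theta)$ be the quotient of the $\theta$-semistable part of $\mu_W^{-1}(0)$. The quiver varieties of this \emph{local quiver} are the products $R^H\times M_y(\theta)$, and their cores $\fL^y_\theta$ lie in $M_y(\theta)$.

A parameter in a face $F'\ge F$ defines a local parameter $\theta_{F'}$. Its $j$-th entry is $\theta\cdot\dim E_j$ for quivers, and $\pdeg E_j-\rk E_j\pdeg E/\rk E$ for PHBs. These expressions are affine in the parameter and vanish on $F$, so the opposite face gives $-\theta_{F'}$. If $F'$ is a chamber, $\theta_{F'}$ is generic. We will use the following known description.

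\begin{proposition}\label{prop:local}
Over analytic neighborhoods of $y\in X_F$ and of $0\in R^H\times M_y(0)$, the stacks $\fX_F$ and $R^H\times[\mu_W^{-1}(0)/H]$ are isomorphic. The stratum of $y$ corresponds to $R^H\times\{0\}$. For every $F'\ge F$, the open substack $\fX_{F'}$ corresponds to the $\theta_{F'}$-semistable locus.
\end{proposition}

For quivers see \cite{CB,BC}. For PHBs this is a case of the local structure theorem for $2$-Calabi--Yau categories \cite{D}. Concretely, one chooses rational weights in $F$ and views PHBs as equivariant Higgs bundles on a Galois cover of $\Sigma$ \cite{BMW}. The deformation complex of a polystable Higgs bundle is formal, compatibly with its symmetries \cite[Section 10]{S}. This identifies the completions of the two stacks, and \cite{AHR} extends the identification to a neighborhood. The last assertion holds because filtrations by subobjects of the same $F$-slope are described by maps from $[\C/\C^*]$ to the stack. They therefore correspond on the two sides, with the same multiplicities of the $E_j$ (compare \cite{To}).

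\section{Wall crossing}\label{sec:wall}

Fix a chamber $\Delta$ and a face $F\le\Delta$ of any codimension. Put
$$
X^+=X_\Delta,\qquad X^-=X_{\Delta^F},\qquad\pi^\pm:X^\pm\to X_F.
$$

\subsection{Duality in the fibers}
Let $Y$ be a stratum of dimension $2N-2c$ and let $y\in Y$. By Proposition~\ref{prop:local}, the maps $\pi^\pm$ are locally trivial over $Y$, with fibers $\fL^y_{\pm\theta}$, where $\theta=\theta_\Delta$. By Lemma~\ref{lem:form} for the local quiver, these fibers are isotropic in the symplectic manifolds $M_y(\pm\theta)$, which have dimension $2c$. Hence the fibers have dimension at most $c$. Let $\Irr^\pm_y$ be the sets of their $c$-dimensional irreducible components. As $y$ varies these sets form finite coverings $\Irr^\pm\to Y$.

Both fibers are open in the fiber $\fX_y$ of $\fX_F\to X_F$. Since $\fX_y$ is the quotient of a cone by $H$, we have $H^*(\fX_y,\Q)=H^*(BH,\Q)$.

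\begin{proposition}\label{prop:fiber}
For each $C\in\Irr_y^+$ there is a unique $C^\vee\in\Irr^-_y$ such that
\begin{equation}\label{eq:dual}
\int_{C^\vee}a=(-1)^c\int_Ca\qquad\text{for all }a\in H^{2c}(\fX_y,\Q).
\end{equation}
In every local model $C^\vee=\tau(C)$. The map $C\mapsto C^\vee$ is an isomorphism of coverings of $Y$.
\end{proposition}
\begin{proof}
Choose a local model. The component $\tau(C)$ satisfies \eqref{eq:dual}, because $\tau$ acts on $H^{2c}(BH,\Q)$ by $(-1)^c$. The classes of the elements of $\Irr_y^-$ form a basis of $H_{2c}(\fL^y_{-\theta},\Q)$. By Proposition~\ref{prop:kirwan} they define linearly independent forms on $H^{2c}(BH,\Q)$, which proves uniqueness. Condition \eqref{eq:dual} does not refer to a local model, so all models give the same map. Finally, one model serves for all points of $Y$ near $y$, and in it the map is a constant bijection.
\end{proof}

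\subsection{Dual Lagrangians}
Let $\Lag(\Delta)$ be the set of closed irreducible Lagrangian subvarieties of $X_\Delta$.

\begin{proposition}\label{prop:pairs}
The set $\Lag(\Delta)$ is in bijection with the set of pairs $(Z,\mathcal C)$, where $Z$ is a closed irreducible Lagrangian subvariety of a stratum of $X_F$, and $\mathcal C$ is a connected component of the restriction of $\Irr^+$ to the smooth locus $Z^{\rm reg}$. The subvariety attached to $(Z,\mathcal C)$ is the closure of the union of the $C\in\mathcal C$.
\end{proposition}
\begin{proof}
Let $L\in\Lag(\Delta)$. Its general point maps to a stratum $Y$, say of dimension $2N-2c$. By Lemma~\ref{lem:form}, $Z=\pi^+(L)\cap Y$ is isotropic, so $\dim Z\le N-c$. The fibers over $Z$ have dimension at most $c$ and $\dim L=N$. Hence $Z$ is Lagrangian, and $L$ is the closure of an $N$-dimensional component of $(\pi^+)^{-1}(Z^{\rm reg})$.

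Conversely, let $Z\subset Y$ be Lagrangian. Then $(\pi^+)^{-1}(Z^{\rm reg})$ is isotropic by the same lemma. It is a fiber bundle over the connected manifold $Z^{\rm reg}$, so its $N$-dimensional components correspond to the connected components of $\Irr^+|_{Z^{\rm reg}}$.
\end{proof}

Propositions~\ref{prop:fiber} and \ref{prop:pairs} together give the following result.

\begin{Theorem}\label{thm:dual}
For every $L\in\Lag(\Delta)$ there is a unique $L^\vee\in\Lag(\Delta^F)$ with these two properties:
\begin{enumerate}
\item[(i)] $\pi^-(L^\vee)=\pi^+(L)$;
\item[(ii)] over a general point of this image, the components of the fiber of $L^\vee$ are the duals, in the sense of \eqref{eq:dual}, of those of the fiber of $L$.
\end{enumerate}
The map $s_{\Delta,F}:L\mapsto L^\vee$ is a bijection $\Lag(\Delta)\to\Lag(\Delta^F)$.
\end{Theorem}

The map to $X(0)$ and the Hitchin map both factor through $X_F$. Property (i) therefore has the following consequence.

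\begin{corollary}
The bijection $s_{\Delta,F}$ matches the Lagrangian components of the two cores. For PHBs it matches the components of the two nilpotent cones, and the Lagrangian components of the two Hitchin fibers over any point.
\end{corollary}

\begin{example}
For the flop $T^*\P^N\dashrightarrow T^*(\P^N)^*$, the two zero sections are dual, and every other Lagrangian is sent to its strict transform. Thus the conormal variety of a proper subvariety of $\P^N$ goes to the conormal variety of its projective dual.
\end{example}

\subsection{Cactus relations}
\begin{Theorem}\label{thm:cactus}
For all $F\le F'\le\Delta$ one has
$$
s_{\Delta^F,F}\circ s_{\Delta,F}={\rm id}\qquad\text{and}\qquad
s_{\Delta^{F'},F}\circ s_{\Delta,F'}=s_{\Delta^F,(F')^F}\circ s_{\Delta,F}.
$$
\end{Theorem}
\begin{proof}
The first relation holds because \eqref{eq:dual} is symmetric. In the second, all four maps preserve the image of a Lagrangian $L$ in $X_F$. By Proposition~\ref{prop:pairs} it suffices to compare the two sides over a general point $y$ of this image. In a local model at $y$ we have $L=Z\times A$, where $Z\subset R^H$ is smooth and $A$ is a union of top-dimensional components of $\fL^y_{\theta_\Delta}$.

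The variety $s_{\Delta,F'}(L)$ is obtained by applying \eqref{eq:dual} in the fibers of $\fX_{F'}\to X_{F'}$ over the general points of the image of $L$, and taking the closure. Near $y$ these fibers lie in the local model, and they do not depend on the coordinate in $R^H$. Hence $s_{\Delta,F'}(L)=Z\times s(A)$ near $y$, where $s$ is the same operation for the diagram
$$
M_y(\theta_\Delta)\longrightarrow M_y(\theta_{F'})\longleftarrow M_y(\theta_{\Delta^{F'}}).
$$
In the same way $s_{\Delta^F,(F')^F}$ is given by the operation $s'$ for the three opposite parameters. The transposition $\tau$ is an isomorphism between these two diagrams and between the corresponding stacks. Condition \eqref{eq:dual} is preserved by any such isomorphism, so $\tau(s(A))=s'(\tau(A))$. By Proposition~\ref{prop:fiber}, these are the fibers over $y$ of the two sides of the relation.
\end{proof}

\subsection{Change of the intersection numbers}
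\begin{Theorem}\label{thm:triang}
Let $L\in\Lag(\Delta)$ be compact and put $c=N-\dim\pi^+(L)$. There are integers $n_{L'}$, indexed by the finitely many $L'\in\Lag(\Delta^F)$ with $\pi^-(L')\subsetneq\pi^+(L)$, such that
\begin{equation}\label{eq:triang}
\int_La=(-1)^c\int_{L^\vee}a+\sum_{L'}n_{L'}\int_{L'}a
\end{equation}
for every tautological class $a$ of degree $2N$.
\end{Theorem}
\begin{proof}
$\bullet$ We first deform the moduli problem over a line with coordinate $t$. For quivers we impose $\mu=t\lambda$, where $\lambda$ is a generic parameter. For $t\neq0$ there are then no proper nonzero subrepresentations. For PHBs we let the residues act on the graded pieces by scalars $t\lambda_{ij}$. We require $\sum\lambda_{ij}m_{ij}=0$, and $\sum\lambda_{ij}m'_{ij}\neq0$ for all $0\le m'\le m$ not proportional to $m$. For $t\neq0$ the residue theorem forces the multiplicities of an invariant subbundle to be proportional to $m$. The comparison of slopes then does not involve the weights.

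In both cases we get families $\mathcal X^\pm$ which are smooth over the line, proper over the family $\mathcal X_F$, and equal over $t\neq0$. Nearby cycles commute with proper direct images. So $R\pi^+_*\Z$ and $R\pi^-_*\Z$ are the nearby cycles of the same complex, and we obtain an isomorphism
$$
\Psi:R\pi^+_*\Z\longrightarrow R\pi^-_*\Z .
$$
Suppose that two classes, defined on the preimages in $\mathcal X^\pm$ of an open subset of $\mathcal X_F$, agree over $t\neq0$. Then their restrictions to $t=0$ correspond under $\Psi$. This applies to the tautological classes. It also applies near $y\in X_F$ to the classes in $H^*(\fX_y,\Q)=H^*(BH,\Q)$, because by Luna's slice theorem the deformed stack is a quotient by $H$ near $y$. By Propositions~\ref{prop:kirwan} and \ref{prop:fiber}, the isomorphism induced by $\Psi$ on the homology of the fibers therefore satisfies
\begin{equation}\label{eq:stalk}
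\Psi_y[C]=(-1)^{\dim C}[C^\vee]\qquad\text{for all }C\in\Irr_y^+.
\end{equation}

$\bullet$ Put $K=\pi^+(L)$ and $K^\pm=(\pi^\pm)^{-1}(K)$. Every subvariety of $L$ is isotropic \cite[Proposition 1.3.30]{CG}. By Lemma~\ref{lem:form}, $K$ meets every stratum in an isotropic set, and so $K^\pm$ are isotropic. Thus $H_{2N}(K^\pm,\Z)$ is free on the Lagrangians contained in $K^\pm$. Restricting $\Psi$ to $K$ gives an isomorphism $H_{2N}(K^+,\Z)\cong H_{2N}(K^-,\Z)$ which preserves the integrals of tautological classes. Write $\Psi[L]=\sum n_{L'}[L']$.

$\bullet$ It remains to find the coefficients of those $L'$ which map onto $K$. Let $B\subset K$ be a small ball around a general point $y$. Over $B$ both maps are products, so
$$
H^{2N}_c\big((\pi^\pm)^{-1}(B)\big)=H_c^{2N-2c}(B)\otimes H^{2c}\big((\pi^\pm)^{-1}(y)\big).
$$
This identification and the maps to $H^{2N}(K^\pm)$ are compatible with $\Psi$. Hence the fiber over $y$ of the cycle $\Psi[L]$ is the image under $\Psi_y$ of the fiber of $L$. By \eqref{eq:stalk} it is $(-1)^c$ times the fiber of $L^\vee$, and the result follows.
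\end{proof}

\begin{Remark}
By Proposition~\ref{prop:kirwan}, the Lagrangian core components of a quiver variety have linearly independent intersection numbers. For these components \eqref{eq:triang} determines both $L^\vee$ and the $n_{L'}$.
\end{Remark}

\section{Wall-crossing for hyperpolygons}\label{sec:hyper}

Let $2\le r\le n-2$ and $[n]=\{1,\ldots,n\}$. A hyperpolygon of rank $r$ consists of column vectors $q_i\in\C^r$ and row vectors $p_i\in(\C^r)^*$, for $i\in[n]$, with
$$
p_iq_i=0,\qquad\sum_iq_ip_i=0.
$$
We take weights $0<\alpha_i<1$ with $\sum\alpha_i=r$, and write $\alpha(A)=\sum_{i\in A}\alpha_i$. A subrepresentation is a pair $(V,A)$, with $V\subset\C^r$ and $A\subset[n]$, such that $q_i\in V$ for $i\in A$ and $p_i|_V=0$ for $i\notin A$. Stability means that $\alpha(A)<\dim V$ for all proper nonzero such pairs. The weights are generic if $\alpha(A)\notin\Z$ for $\varnothing\neq A\neq[n]$. The quotient $X_r(\alpha)$ then has dimension $2N$, where $N=(r-1)(n-r-1)$.

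Stable $q_i$ span $\C^r$. Therefore $X_r(\alpha)$ is the symplectic reduction of $T^*\Gr$ by $T=(\C^*)^n$, where $\Gr$ is the Grassmannian of $r$-dimensional quotients of $\C^n$. The moment map of $GL(n)$ on $T^*\Gr$ is the matrix $\xi=(p_iq_j)_{i,j}$.

\subsection{The core}
\begin{definition}
A \emph{decorated partition} is a sequence $\sigma=\big((B_1,a_1),\ldots,(B_k,a_k)\big)$, where $[n]=B_1\sqcup\cdots\sqcup B_k$ and the $a_j$ are integers with $1\le a_j<|B_j|$ and $\sum a_j=r$. Put
$$
S_j=B_1\cup\cdots\cup B_j,\qquad r_j=a_1+\cdots+a_j\qquad(0\le j\le k).
$$
We call $\sigma$ \emph{short} if $\alpha(S_j)<r_j$ for $0<j<k$.
\end{definition}

Let $Z_\sigma\subset\Gr$ be the locus where the vectors $q_i$, $i\in S_j$, have rank at most $r_j$ for all $j$. It is a Schubert variety for any ordering of $[n]$ that lists the blocks in order, and its codimension is
$$
\kappa(\sigma)=\sum_j(|B_j|-a_j)(r-r_j).
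$$
Let $\Lambda_\sigma\subset T^*\Gr$ be its conormal variety, and let $U_\sigma\subset X_r(\alpha)$ be the image of the stable part of $\Lambda_\sigma$.

A general point of $Z_\sigma$ is given by a flag $V_1\subset\cdots\subset V_k=\C^r$ with $\dim V_j=r_j$, and by general vectors $q_i\in V_j$ for $i\in B_j$. The conormal space at this point is
\begin{equation}\label{eq:conormal}
\Big\{p\ \Big|\ \sum_iq_ip_i=0,\quad p_i|_{V_j}=0\ \text{ for }i\in B_j\Big\}.
\end{equation}
By Hall's theorem, the vectors $q_i$, $i\in A$, have rank
\begin{equation}\label{eq:rank}
\min_{0\le j\le k}\big(r_j+|A\setminus S_j|\big).
\end{equation}

\begin{Theorem}\label{thm:core}
For generic $\alpha$, the irreducible components of the core of $X_r(\alpha)$ are the varieties $U_\sigma$ with $\sigma$ short, and these are distinct. Every decorated partition has exactly one short cyclic rotation.
\end{Theorem}
\begin{proof}
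The invariant polynomials are generated by the cyclic products $\xi_{i_1i_2}\xi_{i_2i_3}\cdots\xi_{i_li_1}$. So a point lies in the core if and only if $\xi$ is strictly upper triangular for some ordering of $[n]$. For a fixed ordering this condition defines the union of the conormal bundles of the Schubert cells. Hence the components of the core are the reductions of those conormal varieties of Schubert varieties, for all orderings, which contain stable points.

Describe a Schubert cell by its pivots, the indices $i$ for which $q_i$ is not in the span of the preceding vectors. If the first index is not a pivot, the first vector vanishes and no point is stable. Suppose the last index $i$ is a pivot. Then the other vectors span a hyperplane $V$, and $\sum q_jp_j=0$ gives $p_i=0$. The pair $(V,[n]\setminus\{i\})$ is destabilizing, since $r-\alpha_i>r-1$. In the remaining cases the indices split into consecutive blocks $B_j$, each made of $a_j\ge1$ pivots followed by at least one other index. The Schubert variety is then $Z_\sigma$.

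By \eqref{eq:conormal}, each $(V_j,S_j)$ is a subrepresentation at a general point of $\Lambda_\sigma$. So $\sigma$ is short if $U_\sigma\neq\varnothing$. Conversely, let $\sigma$ be short and $\varnothing\neq A\neq[n]$. Then
\begin{equation}\label{eq:stable}
\alpha(A)<r_j+|A\setminus S_j|\qquad\text{for all }j.
\end{equation}
This holds for $j=0$ because $\alpha_i<1$, for $j=k$ because $\alpha_i>0$, and for the other $j$ because $\alpha(S_j)<r_j$ and $\alpha_i<1$. By \eqref{eq:rank}, a general point of $Z_\sigma$ with $p=0$ is stable.

Formula \eqref{eq:rank} also shows that the $S_j$ are exactly the sets whose rank grows when any element is added and is unchanged when any element is removed. Thus $Z_\sigma$ determines $\sigma$. Finally, the numbers $\alpha(S_j)-r_j$, for $0\le j<k$, are distinct by genericity. A rotation is short exactly when it starts right after the index where this number is largest.
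\end{proof}

The number of decorated partitions up to rotation is the normalized volume of the hypersimplex \cite{Kim}. So the number of core components is the Eulerian number that counts permutations of $n-1$ letters with $r-1$ descents.

\subsection{The dual components}
\begin{Theorem}\label{thm:rule}
Let $\sigma$ be short for a chamber $\Delta$, and let $F\le\Delta$ be a face containing a weight $\alpha^0$ with $0<\alpha^0_i<1$ and $\sum\alpha_i^0=r$. Cut $\sigma$ into segments $\sigma^1\sigma^2\cdots\sigma^m$ at the indices $j$ where $\alpha^0(S_j)=r_j$. Then
$$
s_{\Delta,F}(U_\sigma)=U_{\sigma'},\qquad\text{where }\sigma'=\sigma^m\cdots\sigma^2\sigma^1.
$$
\end{Theorem}
\begin{proof}
Choose a small vector $\varepsilon$ with sum zero and $\alpha^0+\varepsilon\in\Delta$. Its sum over $\sigma^1\cdots\sigma^l$ is negative for $l<m$, so its sum over $\sigma^{l+1}\cdots\sigma^m$ is positive. Inside the segments the inequalities are strict for $\alpha^0$. Hence $\sigma'$ is short for $\alpha^0-\varepsilon\in\Delta^F$.

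A general point of $U_\sigma$ is filtered by the pairs $(V_j,S_j)$ at the cuts. By \eqref{eq:conormal} the $l$-th subquotient $E_l$ lies in $\Lambda_{\sigma^l}$, and by \eqref{eq:stable} for $\sigma^l$ it is $\alpha^0$-stable. The $E_l$ are pairwise nonisomorphic, so the local quiver has dimension vector $(1,\ldots,1)$. All the sums $\bigoplus E_l$ with $E_l\in\Lambda_{\sigma^l}$ stable form an irreducible Lagrangian $Z$ in a stratum. By Proposition~\ref{prop:pairs}, both $U_\sigma$ and $U_{\sigma'}$ map onto the closure of $Z$.

Over a general $y\in Z$, the fiber of $U_\sigma$ lies in the locus of stable representations of the local quiver whose nonzero arrows all decrease $l$. This locus is the quotient of an open subset of a vector space, so it is an irreducible closed subset of $\fL^y_\theta$. It contains a component of $\fL^y_\theta$, and so it equals the fiber of $U_\sigma$. In the same way, the fiber of $U_{\sigma'}$ is the locus where all nonzero arrows increase $l$. The two loci are exchanged by $\tau$.
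\end{proof}

\begin{example}
For $r=2$ the decorated partitions are $\big(([n],2)\big)$, which gives the polygon space, and $\big((S,1),(S^c,1)\big)$, which gives $U_S$. We recover the exchange of $U_S$ and $U_{S^c}$ found in \cite{GM}.
\end{example}

\begin{example}\label{ex:three}
At a face of codimension one we have $m\le2$, so $\sigma'$ is a rotation of $\sigma$. Now take $r=3$, $n=6$ and $\alpha^0=(\frac12,\ldots,\frac12)$, and let $\sigma$ have the blocks $\{1,2\},\{3,4\},\{5,6\}$, each with $a_j=1$. Then $m=3$ and $\sigma'$ is not a rotation of $\sigma$. So the bijection of this face is not a composition of crossings of single walls inside the region $0<\alpha_i<1$.
\end{example}

\section{Intersection numbers for hyperpolygon spaces}\label{sec:int}

Fix a generic $\alpha$ and a short $\sigma$, and renumber $[n]$ so that $B_1,\ldots,B_k$ are consecutive intervals. A tautological class is a polynomial
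$$
f(z_1,\ldots,z_r;t_1,\ldots,t_n)
$$
which is symmetric in the $z_j$ and invariant under simultaneous translation of all the variables. Here the $z_j$ are the Chern roots at the central vertex and $t_i$ is the first Chern class at the $i$-th outer vertex. The K\"ahler class is $\omega=\sum z_j-\sum\alpha_it_i$. For $r=2$ the classes of \cite{GM} are $c_i=z_1+z_2-2t_i$.

\subsection{Conormal varieties at the fixed points}
The fixed points of $T$ in $T^*\Gr$ are indexed by the subsets $I\subset[n]$ with $r$ elements. At the point $I$ the vectors $q_i$, $i\in I$, form a basis, and all the other $q_i$ and all the $p_i$ vanish. The class $f$ restricts there to
$$
f_I(t)=f\big((t_i)_{i\in I};t\big),
$$
and $T_I\Gr$ has the weights $t_i-t_j$ with $i\in I$ and $j\notin I$.

Let $P_\sigma(I)$ be the total dimension of the stalk at $I$ of the intersection complex of $Z_\sigma$. It is zero unless $|I\cap S_j|\le r_j$ for all $j$, and it is $1$ at smooth points. In general it is the value at $1$ of a Grassmannian Kazhdan--Lusztig polynomial, for which \cite{LS} gives a combinatorial rule. The next formula is of a familiar kind (compare \cite{W,MS}).

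\begin{proposition}\label{prop:restrict}
The $T$-equivariant class of $\Lambda_\sigma$ in $T^*\Gr$ satisfies
$$
[\Lambda_\sigma]|_I=(-1)^{\kappa(\sigma)}P_\sigma(I)\prod_{i\in I,\ j\notin I}(t_j-t_i).
$$
\end{proposition}
\begin{proof}
By \cite{Z} there is a small resolution $\nu:\widetilde Z\to Z_\sigma\subset\Gr$ which is equivariant for the Borel subgroup. By \cite{BFL} the characteristic cycle of the intersection complex $R\nu_*\Q[\dim Z_\sigma]$ is $\Lambda_\sigma$. By the direct image formula \cite[Proposition 9.4.2]{KS}, this cycle is obtained by pulling back the zero section along $\nu^*T^*\Gr\to T^*\widetilde Z$ and pushing forward to $T^*\Gr$. This is an identity in the top Borel--Moore homology of a $T$-invariant Lagrangian, so it holds equivariantly. Thus $[\Lambda_\sigma]=\nu_*e(T^*\widetilde Z)$ in $H_T^*(T^*\Gr)=H^*_T(\Gr)$. Localization on $\widetilde Z$ gives
$$
[\Lambda_\sigma]|_I=(-1)^{\dim Z_\sigma}\chi\big(\nu^{-1}(I)\big)\,e(T_I\Gr).
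$$
The cohomology of $\nu^{-1}(I)$ is the stalk of the intersection complex, and it lies in even degrees. Hence $\chi(\nu^{-1}(I))=P_\sigma(I)$.
\end{proof}

\subsection{Explicit formulas}
Let $e_1,\ldots,e_n$ be the standard basis of $\R^n$, and put
$$
e_I=\sum_{i\in I}e_i,\qquad\inv(I)=\#\{(i,j)\mid i\in I,\ j\notin I,\ j<i\}.
$$
Let $\mathcal R_I$ be the set of vectors $e_b-e_a$ with $a<b$ and exactly one of $a,b$ in $I$. For $u\in\R^n$ with sum zero, define
$$
\vol_I(u)=\vol\Big\{x\in\R_{\ge0}^{\mathcal R_I}\ \Big|\ \sum_{\gamma\in\mathcal R_I}x_\gamma\gamma=u\Big\},
$$
where a fundamental domain of the lattice of integer relations among the $\gamma$ has volume one. This is the volume of a flow polytope of the complete bipartite graph on $I$ and $I^c$, with each edge directed towards its larger end. Off the hyperplanes $u(A)=0$ it is locally a homogeneous polynomial of degree $N$, possibly zero. Residue formulas for it are given in \cite{BV}.

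Since $f_I$ is a polynomial in the differences $t_i-t_j$, the substitution $t_i=-\partial/\partial u_i$ gives an operator $f_I(-\partial)$ on such functions.

\begin{Theorem}\label{thm:int}
For every tautological polynomial $f$ of degree $N$,
\begin{equation}\label{eq:main}
\int_{U_\sigma}f=\sum_{|I|=r}(-1)^{\kappa(\sigma)+\inv(I)}\,P_\sigma(I)\,\big(f_I(-\partial)\vol_I\big)(\alpha-e_I).
\end{equation}
In particular,
$$
\int_{U_\sigma}\frac{\omega^N}{N!}=\sum_{|I|=r}(-1)^{\kappa(\sigma)+\inv(I)}\,P_\sigma(I)\,\vol_I(\alpha-e_I).
$$
\end{Theorem}
\begin{proof}
For fixed $f$ both sides of \eqref{eq:main} are constant on the chamber, so we may assume that $\alpha$ is rational. We identify $e_i$ with the weight $t_i$, write $\mathrm e^u$ for the character of weight $u$, and put $d=r(n-r)$.

$\bullet$ Choose a rational combination $\mathcal F$ of representations of $G$ whose Chern character is $f$ plus terms of higher degree. It defines a virtual bundle on $U_\sigma$, and an equivariant one on $T^*\Gr$. Let $\mathcal O(1)$ be the determinant of the universal quotient on $\Gr$. For sufficiently divisible $l$, the bundle $\mathcal O(l)$ twisted by $\mathrm e^{-l\alpha}$ descends to an ample bundle $\mathcal A_l$ on $U_\sigma$. By Riemann--Roch,
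$$
\int_{U_\sigma}f=\chi(U_\sigma,\mathcal F\otimes\mathcal A_l).
$$
The variety $\Lambda_\sigma$ is projective over the space of strictly upper triangular matrices, $\mathcal O(1)$ is relatively ample, and $U_\sigma$ is the GIT quotient of $\Lambda_\sigma$. By Serre's theorems, for large $l$ the number above is the coefficient of $\mathrm e^{l\alpha}$ in the character of $\chi(\Lambda_\sigma,\mathcal F(l))$.

$\bullet$ The coordinate function $\xi_{ab}$ has weight $e_b-e_a$. So this character is a formal series supported in finitely many translates of the cone spanned by the $e_b-e_a$ with $a<b$. By the localization theorem \cite{Th} it equals
\begin{equation}\label{eq:loc}
\sum_I\frac{\mathrm e^{le_I}\ \mathcal F|_I\ [\mathcal O_{\Lambda_\sigma}]|_I}{\prod_{\gamma\in\mathcal R_I}(1-\mathrm e^\gamma)(1-\mathrm e^{-\gamma})}
=\sum_I\frac{\mathrm e^{le_I}\,h_I}{\prod_{\gamma\in\mathcal R_I}(1-\mathrm e^\gamma)^2},
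\end{equation}
with each term expanded in powers of the $\mathrm e^\gamma$. Here $[\mathcal O_{\Lambda_\sigma}]$ is taken in the equivariant $K$-theory of $T^*\Gr$, and
$$
h_I=\mathcal F|_I\ [\mathcal O_{\Lambda_\sigma}]|_I\prod_{\gamma\in\mathcal R_I}(-\mathrm e^\gamma)
$$
is a Laurent polynomial. Expand $h_I$ as a power series in $t$. By Proposition~\ref{prop:restrict} it has no terms of degree less than $N+d$, and its term of degree $N+d$ is
\begin{equation}\label{eq:lead}
(-1)^{\kappa(\sigma)+\inv(I)}P_\sigma(I)\,f_I\prod_{\gamma\in\mathcal R_I}(-\gamma).
\end{equation}

$\bullet$ Let $K_I(u)$ be the coefficient of $\mathrm e^u$ in $\prod_\gamma(1-\mathrm e^\gamma)^{-2}$. We use three standard facts about vector partition functions \cite{DP}. First, $\mathcal R_I$ is unimodular and $\alpha-e_I$ lies on no hyperplane $u(A)=0$. Hence $K_I$ is a polynomial, of degree at most $2d-(n-1)=N+d$, on an open cone around $\alpha-e_I$. Second, its part $\widetilde K_I$ of degree $N+d$ is the volume function of the list in which each $\gamma$ is taken twice. Third, differentiation along $\gamma$ removes one copy of $\gamma$ from the list, so
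$$
\Big(\prod_{\gamma\in\mathcal R_I}\partial_\gamma\Big)\widetilde K_I=\vol_I.
$$

Multiplying a series by $\mathrm e^w$ replaces its coefficient function $K(u)$ by $K(u-w)$. On polynomials this is the operator $\exp(-\partial_w)$. So, for large $l$, the coefficient of $\mathrm e^{l\alpha}$ in the $I$-th term of \eqref{eq:loc} is the value at $l(\alpha-e_I)$ of $h_I(-\partial)K_I$. For reasons of degree only \eqref{eq:lead} and $\widetilde K_I$ contribute, and they give the $I$-th term of \eqref{eq:main}.

$\bullet$ Finally, $\omega_I(-\partial)$ is the derivative in the direction $\alpha-e_I$. The second formula thus follows from the homogeneity of $\vol_I$.
\end{proof}

\begin{Remark}
The $I$-th term vanishes unless $|I\cap[b]|\ge\alpha([b])$ for all $b$. For $r=2$ this leaves only smooth points of $Z_\sigma$, where $P_\sigma(I)=1$. This explains why Kazhdan--Lusztig polynomials do not appear in \cite{GM}.
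\end{Remark}

\subsection{Examples}
\begin{example}
Take $r=2$, $\alpha=\frac2{11}(1,1,3,3,3)$ and $S=\{1,2\}$, as in \cite{GM}. Then $\kappa(\sigma)=1$, and only $I=\{1,3\}$ and $I=\{1,4\}$ contribute. With $b=1-\alpha_1-\alpha_2$ their flow polytopes have areas
$$
\tfrac12\big(b^2-(b-\alpha_4)^2-(b-\alpha_5)^2\big)\qquad\text{and}\qquad\tfrac12(b-\alpha_3)^2,
$$
and they enter with the signs $+$ and $-$. Hence
$$
\int_{U_S}\omega^2=b^2-\sum_{j=3}^5(b-\alpha_j)^2,
$$
as expected for the blow-up of $\C\P^2$ at three points. Formula \eqref{eq:main} gives
$$
\int_{U_S}c_1^2=-1-1=-2,\quad\int_{U_S}c_1c_5=-1+1=0,\quad\int_{U_S}c_4c_5=3-1=2.
$$
These are the values obtained in \cite{GM}.
\end{example}

\begin{example}
Take $\sigma$ as in Example~\ref{ex:three}, and $\alpha$ near $\alpha^0$ such that $\sigma$ is short. Only $I=\{1,3,5\}$ contributes, with $\kappa(\sigma)=\inv(I)=3$ and $P_\sigma(I)=1$. The flows on the edges $12$, $34$ and $56$ are close to $\frac12$, so these edges can be contracted. What remains is an acyclically directed triangle with double edges, and the volume of $U_\sigma$ is that of its flow polytope. This agrees with the proof of Theorem~\ref{thm:rule}, which identifies $U_\sigma$ with the toric fourfold of this polytope.
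\end{example}

\section{Intersection numbers for PHBs}\label{sec:phb}

Choose distinct points $x_1,\ldots,x_n\in\C$. A hyperpolygon defines a PHB on the trivial bundle of rank $r$ over $\C\P^1$, with flags $\C^r\supset\langle q_i\rangle\supset0$, weights $0<\varepsilon\alpha_i$ and Higgs field
$$
\Phi=\sum_i\frac{q_ip_i}{x-x_i}\,dx.
$$
Suppose that $0<\varepsilon r<1$. Then a subbundle of negative degree has negative parabolic degree and cannot destabilize. The subbundles of degree zero are constant, so the two notions of stability agree. In this way $X_r(\alpha)$ is the open subset of the moduli space of PHBs where the bundle is trivial \cite{GM,FR,FY,Yae}.

Each $U_\sigma$ is compact and has dimension $N$. It lies in the nilpotent cone, because $\Phi$ lowers the flag $V_\bullet$ by \eqref{eq:conormal}. Hence $U_\sigma$ is an irreducible component of the nilpotent cone. The $z_j$ and the $t_i$ are the Chern roots of the universal bundle and of its parabolic lines, up to a common twist which does not affect $f$. Theorem~\ref{thm:int} therefore gives all the tautological intersection numbers of these components, in every rank.

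\end{document}
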